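\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Spl}{\mathbb{S}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Tr}{Tr}

\title{Surface sums in two-dimensional large-$N$ lattice Yang--Mills:\\ A local inequality and a short proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Borga, Cao and Shogren-Knaak proved that, in two dimensions, the surface sum for a large-$N$ Wilson loop expectation receives contributions only from an explicit finite collection of plaquette assignments. We give a short proof of their theorem for all loops. It rests on a local inequality: in a contributing assignment, the multiplicity of a plaquette exceeds that of its neighbor by at most the number of times the loop runs along their common side in the appropriate direction. The inequality follows from the master loop equation by a direct induction, and adding it up along paths gives the theorem. For some loops it also excludes assignments that the theorem allows.
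\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Overview and informal statement of the results}

Expansions over surfaces are one of the standard ways to study Wilson loop expectations in lattice gauge theory. Rigorous versions include Chatterjee's sum over string trajectories \cite{Cha19} and the sum over embedded maps of Cao, Park and Sheffield \cite{CPS25}. In the large-$N$ limit at strong coupling, Borga, Cao and Shogren-Knaak \cite{BCS24} wrote the expectation of a loop $\ell$ as a signed sum over planar maps. If the maps are grouped according to the number $K(p)$ of times they use each plaquette $p$, the sum takes the form
\begin{equation}\label{eq:sum}
\phi(\ell)=\sum_K c(\ell,K)\,\beta^{\area(K)} .
\end{equation}
It has infinitely many terms. In a second paper the same authors showed that, in the plane, almost all of them are zero \cite[Theorems 1.1 and 1.13]{BCS25}. Our purpose is to give a simple proof of this result. The precise statement is Theorem~\ref{thm:main}.

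\begin{thm}[\textsc{informal}]
For every loop $\ell$ in $\ZZ^2$, the coefficient $c(\ell,K)$ vanishes unless $K$ lies in an explicit finite collection $\cK_\ell$.
\end{thm}

The original proof \cite[Section 2]{BCS25}, which is the only one we know of, is an exploration algorithm. It organizes repeated uses of the master loop equation into trees, controls how these push the edges of the loop across a plaquette, and schedules the pushes along a specially built pair of dual spanning trees. The loop is shrunk in this way three times, once for each condition defining $\cK_\ell$. We replace all of this by one inequality, stated precisely in Theorem~\ref{thm:local}.

\begin{thm}[\textsc{informal}]
If $c(\ell,K)\neq0$, then $K$ drops from a plaquette to its neighbor by at most the number of strands of $\ell$ on their common side that are oriented against the first plaquette.
\end{thm}

We now discuss earlier work. Basu and Ganguly \cite{BG18} used gauge fixing and free probability to prove that $\phi(\ell)$ is a polynomial in $\beta$; their result does not describe the contributing assignments. The values of $\phi$ on the powers of one plaquette go back to Gross and Witten \cite{GW80}, and were derived from loop equations in \cite[Section 4]{BG18} and, for fixed $K$, in \cite[Section 2.2.1]{BCS25}. Lemma~\ref{lem:one} below is a condensed version of that computation. From \cite{BCS25} we also take the general plan of using the master loop equation at fixed $K$ to reduce to very small loops. No result of that paper is used in our proofs.

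The inequality can be read as a counting form of the principle that folded surfaces do not contribute in two dimensions. This principle appears in the lattice string of Kostov \cite[Section 5.1]{Kos94}, who checked it in particular cases, and in the expansion of Gross and Taylor \cite{GT93}. A related constraint holds at finite $N$ for the continuum theory: in L\'evy's formula \cite{Lev26}, the highest weights on the two sides of a strand differ by one box. We have not found the inequality for the coefficients $c(\ell,K)$, or the induction that proves it, in the literature.

The rest of Section~\ref{sec:intro} fixes the notation, states the results, and records the facts from \cite{BCS24} that we need. All proofs are in Section~\ref{sec:proofs}.

\subsection{Loops and plaquettes in two dimensions}

Edges of $\ZZ^2$ are oriented, and $e^{-1}$ is the reversal of $e$. A \textbf{loop} is a closed walk $\ell=e_1\cdots e_n$, read cyclically, and $|\ell|=n$ is its length. The \textbf{null-loop} $\emptyset$ has length $0$. We write $n_e(\ell)$ for the number of occurrences of the oriented edge $e$ in $\ell$. A \textbf{backtrack} is a pair $e\,e^{-1}$ of cyclically consecutive edges. Loops are allowed to have backtracks.

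A \textbf{plaquette} is the boundary of a unit square with one of its two orientations. Let $\cP$ be the set of plaquettes and $\cP^+$ the set of clockwise ones. We write $p^{-1}$ for the reversal of $p$, and $p^k$ for the loop that goes $k$ times around $p$. Let $\cP(e)$ be the set of plaquettes containing the oriented edge $e$.

If $e$ is an edge of $p$, the \textbf{neighbor} $p_e$ is the translate of $p$ to the square on the other side of $e$. Thus $p$ and $p_e$ are both clockwise or both counterclockwise, and
\begin{equation}\label{eq:two}
\cP(e)=\{p,\,(p_e)^{-1}\},\qquad \cP(e^{-1})=\{p^{-1},\,p_e\}.
\end{equation}

\subsection{The large-$N$ surface sum}

A \textbf{plaquette assignment} is a finitely supported function $K:\cP\to\ZZ_{\ge0}$. Its area is $\area(K)=\sum_pK(p)$, and $\delta_p$ denotes the indicator function of $p$. The pair $(\ell,K)$ is \textbf{balanced} if, for every edge $e$,
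\begin{equation}\label{eq:balanced}
n_e(\ell)+\sum_{q\in\cP(e)}K(q)=n_{e^{-1}}(\ell)+\sum_{q\in\cP(e^{-1})}K(q).
\end{equation}

In \cite{BCS24}, each pair $(\ell,K)$ is given a finite set of planar maps with signed weights. The coefficient $c(\ell,K)$ is the total weight of this set, $\phi^K(\ell):=c(\ell,K)\beta^{\area(K)}$, and $\phi(\ell)$ is the sum \eqref{eq:sum} over all plaquette assignments. As in \cite{BCS25}, the maps themselves play no role here. We use only the three properties of $c$ listed in Section~\ref{sec:mle}.

The link with gauge theory is as follows. Put matrices $Q_e\in\mathrm U(N)$, with $Q_{e^{-1}}=Q_e^{-1}$, on the edges of a finite set $\Lambda_N\uparrow\ZZ^2$, with density proportional to $\prod_p\exp(\beta N\Tr Q_p)$ with respect to Haar measure. Here $Q_\ell$ is the product of the matrices along $\ell$. For small $|\beta|$, the expectation of $\frac1N\Tr Q_\ell$ converges to $\phi(\ell)$ as $N\to\infty$ \cite[Theorem 3.4]{BCS24}.

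\subsection{Main results}

\subsubsection{Preliminary definitions: height, distance and the canonical collection}

These notions are those of \cite[Section 1.4.1]{BCS25}. Fix a loop $\ell$. Its \textbf{height} $h_\ell:\cP^+\to\ZZ$ is its clockwise winding number. In other words, $h_\ell$ is the unique finitely supported function such that
\begin{equation}\label{eq:height}
h_\ell(p)-h_\ell(p_e)=n_e(\ell)-n_{e^{-1}}(\ell)\qquad\text{for all $p\in\cP^+$ and all edges $e$ of $p$.}
\end{equation}
For neighbors $p$ and $q=p_e$ in $\cP^+$, let $n_\ell(p,q):=n_e(\ell)+n_{e^{-1}}(\ell)$ be the number of times $\ell$ uses their common side. The \textbf{distance} of $p\in\cP^+$ is
\[
d_\ell(p):=\min\sum_{i\ge1}n_\ell(p_i,p_{i+1}),
\]
where the minimum is over infinite sequences $p=p_1,p_2,\dots$ of distinct plaquettes in which consecutive terms are neighbors.

The \textbf{regions} of $\ell$ are the connected components of its complement in the plane. Two plaquettes of $\cP^+$ lie in the same region exactly when they are joined by a chain of neighbors along which $n_\ell(\cdot,\cdot)=0$. In particular, $h_\ell$ is constant on each region. Finally, the \textbf{height plaquette assignment} $K_\ell$ is given by
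\[
K_\ell(p)=\max\{-h_\ell(p),0\},\qquad K_\ell(p^{-1})=\max\{h_\ell(p),0\},\qquad p\in\cP^+.
\]

\begin{defn}\label{def:canonical}
If $\ell$ has no backtracks, its \textbf{canonical collection} $\cK_\ell$ consists of the assignments $K_\ell+K'$, where $K'$ is a plaquette assignment such that:
\begin{enumerate}
\item $K'(p)=K'(p^{-1})$ for all $p\in\cP$;
\item $K'(p)=K'(q)$ whenever $p,q\in\cP^+$ lie in the same region of $\ell$;
\item $K'(p)\le\frac12\big(d_\ell(p)-|h_\ell(p)|\big)$ for all $p\in\cP^+$.
\end{enumerate}
For a general loop, $\cK_\ell$ is the canonical collection of the loop obtained by erasing all backtracks.
\end{defn}

The set $\cK_\ell$ is finite, because $d_\ell$ is finitely supported.

\subsubsection{Main result 1: Only canonical plaquette assignments contribute}

\begin{thm}[{\cite[Theorem 1.13]{BCS25}}]\label{thm:main}
For every loop $\ell$ and every plaquette assignment $K\notin\cK_\ell$, we have $c(\ell,K)=0$. Consequently, for every $\beta\in\RR$, we have $\phi^K(\ell)=0$ for all $K\notin\cK_\ell$, and
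\[
\phi(\ell)=\sum_{K\in\cK_\ell}c(\ell,K)\,\beta^{\area(K)}.
\]
\end{thm}

\subsubsection{Main result 2: A local inequality for contributing assignments}

We deduce Theorem~\ref{thm:main} from the following statement.

\begin{thm}\label{thm:local}
Suppose that $c(\ell,K)\ne0$. Then, for every plaquette $p\in\cP$ and every edge $e$ of $p$,
\begin{equation}\label{eq:local}
K(p)\le K(p_e)+n_{e^{-1}}(\ell).
\end{equation}
\end{thm}

To interpret \eqref{eq:local}, think of each copy of $p$ as being glued along $e$ to a copy of $e^{-1}$. By \eqref{eq:two}, that copy belongs to the loop, to $p_e$, or to $p^{-1}$, and the last option folds the surface back on itself. The inequality says that there are enough copies of the first two kinds.

\begin{remark}[\textsc{the inequality excludes more assignments}]
Let $u$, $v$, $w$ be the clockwise boundaries of $[0,1]^2$, $[0,2]\times[0,1]$ and $[-1,0]^2$, each started at the origin. The loop $\ell=u\,v\,w\,v^{-1}w^{-1}$ has no backtracks. Let $e$ be the right edge of $u$. The bounded regions of $\ell$ are the squares of $u$, $u_e$ and $w$, on which $(h_\ell,d_\ell)$ equals $(1,3)$, $(0,2)$ and $(0,2)$. So $\cK_\ell$ has eight elements. Two of them have $K(u)=1$ and $K(u_e)=0$. Since $n_{e^{-1}}(\ell)=0$, these two violate \eqref{eq:local}, and their coefficients vanish.
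\end{remark}

\subsection{The master loop equation and the idea of the proof}

\subsubsection{The master loop equation}\label{sec:mle}

Let $\ell=f\pi$ be a loop with a marked occurrence of an edge $f$, where $\pi$ is the rest of the loop. There are two kinds of operations at the marked edge. Neither erases backtracks.

\medskip
\noindent\underline{\textbf{Splittings}}. Each way of writing $\pi=\pi_1f\pi_2$ gives the pair of loops $(f\pi_1,f\pi_2)$. Each way of writing $\pi=\pi_1f^{-1}\pi_2$ gives the pair $(\pi_1,\pi_2)$. Let $\Spl_+$ and $\Spl_-$ be the multisets of pairs of the first and second kind.

\medskip
\noindent\underline{\textbf{Deformations}}. For a plaquette $q=f\rho$ in $\cP(f)$, set $\ell\oplus q:=f\rho f\pi$. For a plaquette $q=f^{-1}\rho$ in $\cP(f^{-1})$, set $\ell\ominus q:=\rho\pi$.

\medskip
We use the following facts from \cite{BCS24}.
\begin{enumerate}[(F1)]
\item \emph{Base cases} (part of the definition of $c$, see \cite[Section 3]{BCS24}). We have $c(\emptyset,0)=1$, and $c(\emptyset,K)=0$ for $K\neq0$. If $(\ell,K)$ is not balanced, then $c(\ell,K)=0$.
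\item \emph{Backtrack invariance} \cite[Lemma 4.2]{BCS24}. Erasing a backtrack of $\ell$ does not change $c(\ell,K)$.
\item \emph{Master loop equation} \cite[Theorem 3.6]{BCS24}. For every non-null loop $\ell$, every marked occurrence of an edge $f$ in $\ell$, and every plaquette assignment $K$,
\begin{align}\label{eq:mle}
c(\ell,K)={}&\sum_{(\ell_1,\ell_2)\in\Spl_-}\ \sum_{K_1+K_2=K}c(\ell_1,K_1)\,c(\ell_2,K_2)
-\sum_{(\ell_1,\ell_2)\in\Spl_+}\ \sum_{K_1+K_2=K}c(\ell_1,K_1)\,c(\ell_2,K_2)\notag\\
&+\sum_{\substack{q\in\cP(f^{-1})\\K(q)\ge1}}c(\ell\ominus q,K-\delta_q)
-\sum_{\substack{q\in\cP(f)\\K(q)\ge1}}c(\ell\oplus q,K-\delta_q).
\end{align}
\end{enumerate}
These are also the inputs of the original proof. They hold in every dimension, whereas the sum \eqref{eq:sum} already has infinitely many non-zero terms for a single plaquette in $\ZZ^3$ \cite[Remark 1.14]{BCS25}.

We order the pairs $(\ell,K)$ lexicographically by $(\area(K),|\ell|)$. A deformation lowers the area. A splitting gives two shorter loops and does not raise the area. Hence
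\begin{equation}\label{eq:smaller}
\text{every pair on the right-hand side of \eqref{eq:mle} is smaller than $(\ell,K)$.}
\end{equation}

\subsubsection{Proof techniques}

Fix $p$ and $e$, and consider the difference between the two sides of \eqref{eq:local}. This difference is \emph{conserved} by every operation at an edge that is not a side of $p$. By \eqref{eq:smaller}, we may therefore apply the master loop equation at any such edge and conclude by induction. The resulting loops may be longer or more complicated than $\ell$, but this does not matter, so no exploration needs to be designed. The step is unavailable only when the loop stays on the boundary of $p$. In that case the same step, applied to all the other plaquettes, confines $K$ to $\{p,p^{-1}\}$, and what remains is a recursion that can be solved by inspection.

\subsection{Scope and further questions}

The paper \cite{BCS25} goes on to compute $\phi$ for powers of simple loops and for loops with at most three self-crossings. We do not redo these computations. Apart from (F1)--(F3), they need from \cite[Section 2]{BCS25} only Theorem~\ref{thm:main} and the values in Lemma~\ref{lem:one}, so they can be based on the present proof.

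Two questions remain open here. First, balance and \eqref{eq:local} are necessary for $c(\ell,K)\ne0$ but not sufficient, as the pair $(p^2,2\delta_{p^{-1}})$ shows by Lemma~\ref{lem:one}. It would be interesting to describe the contributing assignments exactly. Second, the conservation law has an analogue in $\ZZ^d$, with $K(p_e)$ replaced by the sum of $K$ over $\cP(e^{-1})\setminus\{p^{-1}\}$. Our treatment of loops around one plaquette is two-dimensional, however, and we do not prove the corresponding inequality for $d\ge3$.

\section{Only canonical plaquette assignments contribute}\label{sec:proofs}

We solve the one-plaquette recursion in Section~\ref{sec:one}, prove Theorem~\ref{thm:local} in Section~\ref{sec:general}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:deduce}.

\subsection{Loops and assignments on a single square}\label{sec:one}

\begin{lem}\label{lem:one}
Let $p\in\cP$ and $k\ge1$, and let $K$ be supported on $\{p,p^{-1}\}$. Then $c(p^k,K)=1$ if $k=1$ and $K=\delta_{p^{-1}}$, and $c(p^k,K)=0$ otherwise.
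\end{lem}

\begin{proof}
For $k\ge0$, define the formal power series
\[
m_k:=\sum_{a,b\ge0}c\big(p^k,\,a\delta_p+b\delta_{p^{-1}}\big)\,x^ay^b .
\]
Here $p^0=\emptyset$, so $m_0=1$ by (F1). For $k\geq 1$, apply \eqref{eq:mle} at an edge of $p^k$. The multiset $\Spl_-$ is empty, and $\Spl_+$ consists of the pairs $(p^j,p^{k-j})$ with $1\le j\le k-1$. The only possible deformations are $p^k\oplus p=p^{k+1}$ and $p^k\ominus p^{-1}$, and the latter becomes $p^{k-1}$ when backtracks are erased. Using (F2), we get
\begin{equation}\label{eq:rec}
m_k=y\,m_{k-1}-x\,m_{k+1}-\sum_{j=1}^{k-1}m_j\,m_{k-j},\qquad k\ge1 .
\end{equation}
This expresses each coefficient of total degree $n$ in $m_k$ through coefficients of degree $n-1$ in $m_{k-1}$ and $m_{k+1}$, and coefficients of degree at most $n$ in $m_1,\dots,m_{k-1}$. By lexicographic induction on $(n,k)$, the system \eqref{eq:rec} has at most one solution with $m_0=1$.

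The sequence given by $m_0=1$, $m_1=y$ and $m_k=0$ for $k\ge2$ is a solution. Indeed, \eqref{eq:rec} reads $y=y$ for $k=1$ and $0=y^2-y^2$ for $k=2$, and every term vanishes for $k\ge3$.
\end{proof}

\subsection{The local inequality for general loops}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For a plaquette $p$ and an edge $e$ of $p$, set
\[
\Delta_{p,e}(\ell,K):=K(p)-K(p_e)-n_{e^{-1}}(\ell).
\]
We must show that $c(\ell,K)\ne0$ implies $\Delta_{p,e}(\ell,K)\le0$ for all $p$ and $e$. We induct on $(\area(K),|\ell|)$ in lexicographic order. So let $c(\ell,K)\ne0$, and assume the statement for all smaller pairs.

If $\ell=\emptyset$, then $K=0$ by (F1), and every $\Delta_{p,e}$ is zero. If $\ell$ has a backtrack, erase it to get a shorter loop $\ell'$. Then $c(\ell',K)\ne0$ by (F2), and $\Delta_{p,e}(\ell,K)\le\Delta_{p,e}(\ell',K)\le0$. We may therefore assume that $\ell$ is non-null and has no backtracks. Fix $p$ and $e$.

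\medskip
\noindent\underline{\emph{Case 1:}} \emph{$\ell$ contains an edge $f$ such that neither $f$ nor $f^{-1}$ is an edge of $p$.}
Apply \eqref{eq:mle} at an occurrence of $f$. Some term on the right-hand side is non-zero, and by \eqref{eq:smaller} the induction hypothesis applies to the pairs in that term. Note that $f\notin\{e,e^{-1}\}$.

Suppose that the term is $c(\ell_1,K_1)\,c(\ell_2,K_2)$, coming from a splitting. Each occurrence of $e^{-1}$ in $\ell$ goes to exactly one of $\ell_1$ and $\ell_2$, and $K=K_1+K_2$. Hence
\[
\Delta_{p,e}(\ell,K)=\Delta_{p,e}(\ell_1,K_1)+\Delta_{p,e}(\ell_2,K_2)\le0 .
\]

Suppose instead that the term is $c(\ell',K-\delta_q)$, where $\ell'$ is the deformation of $\ell$ by $q$. Since $q$ contains $f$ or $f^{-1}$, we have $q\notin\{p,p^{-1}\}$. In particular, $K(p)$ is unchanged. If $q=p_e$, then $K(p_e)$ goes down by one and $n_{e^{-1}}(\ell')=n_{e^{-1}}(\ell)+1$. If $q\ne p_e$, then $q$ does not contain $e^{-1}$ by \eqref{eq:two}, and neither quantity changes. In both situations,
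\[
\Delta_{p,e}(\ell,K)=\Delta_{p,e}(\ell',K-\delta_q)\le0 .
\]

\medskip
\noindent\underline{\emph{Case 2:}} \emph{$\ell$ uses only the sides of $p$.}
Since $\ell$ is non-null and has no backtracks, $\ell=r^k$ for some $r\in\{p,p^{-1}\}$ and $k\ge1$.

We first show that $K(q)=0$ for every $q\notin\{p,p^{-1}\}$. The centers of $p$ and $q$ differ in some coordinate. Let $q=q_0,q_1,q_2,\dots$ be the successive unit translates of $q$ in the direction that moves this coordinate away from that of $p$. None of them is $p$ or $p^{-1}$, which has two consequences. First, $\ell$ has an edge that is not a side of $q_i$, so Case~1 applies to $(\ell,K)$ with $q_i$ in place of $p$. Second, $\ell$ does not use the side common to $q_i$ and $q_{i+1}$. Case~1 therefore gives $K(q_i)\le K(q_{i+1})$ for all $i$. As $K$ is finitely supported, $K(q)=0$.

Lemma~\ref{lem:one}, applied to $r$, now forces $\ell=r$ and $K=\delta_{r^{-1}}$. If $r=p$, then $K(p)=0$. If $r=p^{-1}$, then $K(p)=1=n_{e^{-1}}(\ell)$. Either way, $\Delta_{p,e}(\ell,K)\le0$.
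\end{proof}

\subsection{From the local inequality to the canonical collection}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c(\ell,K)\ne0$. We show that $K\in\cK_\ell$ by checking the three conditions of Definition~\ref{def:canonical}. By (F2) and the definition of $\cK_\ell$, we may assume that $\ell$ has no backtracks.

\medskip
\noindent\underline{\emph{Condition 1.}} Let $p\in\cP^+$, let $e$ be an edge of $p$, and let $q=p_e$. The pair $(\ell,K)$ is balanced by (F1). By \eqref{eq:two}, equation \eqref{eq:balanced} reads
\[
\big[K(p^{-1})-K(p)\big]-\big[K(q^{-1})-K(q)\big]=n_e(\ell)-n_{e^{-1}}(\ell).
\]
So the finitely supported function $p\mapsto K(p^{-1})-K(p)$ satisfies \eqref{eq:height}, and therefore equals $h_\ell$. It follows that $K=K_\ell+K'$ with
\[
K'(p)=K'(p^{-1})=\min\{K(p),K(p^{-1})\}.
\]
This is Condition~1. It also gives
\begin{equation}\label{eq:total}
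T(p):=K(p)+K(p^{-1})=|h_\ell(p)|+2K'(p),\qquad p\in\cP^+.
\end{equation}

\noindent\underline{\emph{Condition 2.}} With $p$, $e$ and $q$ as above, $q^{-1}$ is the neighbor of $p^{-1}$ across $e^{-1}$. Theorem~\ref{thm:local} thus gives both $K(p)\le K(q)+n_{e^{-1}}(\ell)$ and $K(p^{-1})\le K(q^{-1})+n_e(\ell)$. Adding these, and then exchanging the roles of $p$ and $q$, we obtain
\begin{equation}\label{eq:lip}
|T(p)-T(q)|\le n_\ell(p,q)\qquad\text{for all neighbors $p,q\in\cP^+$.}
\end{equation}
Hence $T$ is constant on each region of $\ell$. So is $h_\ell$, and by \eqref{eq:total} so is $K'$.

\medskip
\noindent\underline{\emph{Condition 3.}} Let $p=p_1,p_2,\dots$ be a sequence that attains the minimum defining $d_\ell(p)$. Since the $p_i$ are distinct, $T(p_i)=0$ for all large $i$. Summing \eqref{eq:lip} along the sequence gives $T(p)\le d_\ell(p)$. By \eqref{eq:total}, this says that $K'(p)\le\frac12\big(d_\ell(p)-|h_\ell(p)|\big)$.
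\end{proof}

\end{document}
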